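\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGammaL}{\mathrm{A\Gamma L}}
\newcommand{\PGammaL}{\mathrm{P\Gamma L}}
\newcommand{\PSigmaL}{\mathrm{P\Sigma L}}

\begin{document}

\title[Multiply transitive cusp groups]{The multiply transitive cusp groups of hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all multiply transitive permutation groups that the isometry group of a finite-volume hyperbolic 3-manifold can induce on its cusps. In particular, a 2-transitive manifold with $n$ cusps exists if and only if $n$ is a prime power, $6$, $10$ or $14$. This solves a problem of Ratcliffe and Tschantz and completes their classification of $k$-transitive manifolds by number of cusps. We also prove that equivariant bordism is the only obstruction to prescribing the full isometry group of a hyperbolic 3-manifold together with its action on the cusp cross-sections.
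\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

A permutation group of degree at least $k$ is $k$-{\it transitive} if it is transitive on ordered $k$-tuples of distinct points. By a {\it hyperbolic manifold} we mean a connected, complete, hyperbolic 3-manifold of finite volume, orientable or not. The {\it cusp group} of a cusped hyperbolic manifold $M$ is the permutation group that $\Isom(M)$ induces on the cusps, and $M$ is $k$-{\it transitive} if its cusp group is.

Vogeler \cite{V} constructed 2-transitive manifolds with any prime power number of cusps, gave one with six cusps, and asked whether every 2-transitive action can be realized. Ratcliffe and Tschantz \cite{RT} settled the range $k\geq 3$. They proved that $k\leq 5$, and that the 3-transitive cusp groups are $S_3$, $S_4$, $A_5$, $S_5$, $\PGL(2,5)$ and $\PGL(2,7)$. They left open the possible numbers of cusps for $k=2$ (their Problem 2). They also asked whether there is only one 5-transitive manifold (Question 1), and whether a 3-transitive manifold can be nonorientable (Question 2).

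We classify the cusp groups for all $k\geq 2$. For a prime power $r$, let $\Delta(r)$ be the group of all permutations of $\F_{r^2}$ of the form
$$z\mapsto az+b\quad\hbox{or}\quad z\mapsto az^r+b\qquad (a\neq 0).$$
Thus $\Delta(2)=S_4$. For odd $r$, let $\Delta_0(r)$ be the subgroup of index two in which $a$ is a square for maps of the first kind and a nonsquare for maps of the second kind. This is the affine group of a Dickson near-field. As usual, $\PSigmaL(2,9)\cong S_6$ is generated by $\PSL(2,9)$ and $z\mapsto z^3$.

\begin{theorem}\label{T:1}
A 2-transitive permutation group is the cusp group of a hyperbolic manifold if and only if it is one of the following groups, in its natural action on a finite field or a projective line:
\begin{enumerate}
\item[(a)] $\AGL(1,q)$, $\Delta(r)$, $\Delta_0(r)$ with $r$ odd, or $\AGammaL(1,8)$, where $q$ and $r$ are any prime powers;
\item[(b)] $\PSL(2,q)$ with $q=4,5,7,9,13$, or $\PGammaL(2,4)=S_5$, $\PGL(2,5)$, $\PGL(2,7)$, $\PSigmaL(2,9)$.
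\end{enumerate}
Hence the possible numbers of cusps of a 2-transitive manifold are the prime powers and $6$, $10$, $14$. Moreover,
\begin{enumerate}
\item all these groups occur for nonorientable manifolds with torus cusps;
\item those that occur for orientable manifolds are all but $\AGammaL(1,8)$;
\item those that occur for orientable manifolds without orientation-reversing isometries are $\AGL(1,q)$, $S_4$, the five groups $\PSL(2,q)$, $\PGL(2,5)$ and $\PGL(2,7)$;
\item those that occur for manifolds with Klein bottle cusps are $\AGL(1,q)$, $S_4$ and $\PSL(2,5)$.
\end{enumerate}
In each of {\rm (1)--(4)}, every group that occurs does so for infinitely many pairwise incommensurable manifolds.
\end{theorem}

The 3-transitive groups in this list are those of \cite{RT}. Theorem \ref{T:1} solves Problem 2 of that paper, and the answers to its Questions 1 and 2 are no and yes, respectively. The completeness of list (b) uses the classification of finite 2-transitive groups.

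Existence follows from a criterion that requires no transitivity. Let $G$ be a finite group. A {\it flat $G$-surface} is a nonempty closed surface $L$ with a smooth $G$-action, each of whose components is a torus or Klein bottle on which its stabilizer acts effectively. It {\it bounds} if it is the boundary of a compact smooth $G$-manifold $N$, which need not be connected. We call $N$ $G$-{\it oriented} if it is oriented and each element of $G$ preserves the orientation everywhere or reverses it everywhere.

\begin{theorem}\label{T:2}
A flat $G$-surface $L$ is equivariantly diffeomorphic to the union of the cusp cross-sections of a hyperbolic manifold $M$ with $\Isom(M)=G$ if and only if $L$ bounds. In that case there are infinitely many pairwise incommensurable nonorientable such $M$. If $L$ bounds a $G$-oriented manifold $N$, there are also infinitely many pairwise incommensurable orientable such $M$, on which the same elements of $G$ preserve orientation as on $N$.
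\end{theorem}

The closest earlier results are the following. Kojima \cite{K} realized every finite group as the isometry group of a closed hyperbolic 3-manifold, and Paoluzzi and Porti \cite{PP} realized it as the orientation-preserving isometry group of a link complement. As in their work, we use the hyperbolic knots of Myers \cite{My} and control isometries by means of the short geodesics created by Dehn filling. Auckly, Kim, Melvin and Ruberman \cite{AKMR} hyperbolized orientation-preserving actions on closed oriented 3-manifolds. Here we must also allow reflections, keep the boundary unchanged, and exclude additional isometries.

\section{Preliminary lemmas}\label{S:2}

The following notation is in force through \S\ref{S:4}. Let $M$ be a cusped hyperbolic manifold, let $G$ be the finite group $\Isom(M)$, and let $P$ be the cusp group. Deleting a $G$-invariant family of small open horospherical cusp neighborhoods leaves a {\it compact core} $\overline M$, whose boundary components are the cusp cross-sections.

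Fix a cusp $C$, with stabilizers $X$ in $G$ and $H$ in $P$. Then $X$ maps onto $H$ and contains the kernel of $G\to P$. By Lemma 1 of \cite{RT}, the group $X$ acts effectively by Euclidean isometries on the cross-section of $C$. If the cross-section is a torus, call it $T$. If it is a Klein bottle, let $T$ be its orientation double cover, with $X$ acting by the orientation-preserving lifts. Let $X_0$ be the group of translations of $T$ in $X$, let $D\cong X/X_0$ be the group of linear parts, and let $A$ be the image of $X_0$ in $H$. The idea of studying $H$ through $A$ and $D$ is taken from \cite{RT}.

\begin{lemma}\label{L:1}
The group $A$ is an abelian normal subgroup of $H$, and $H/A$ is a quotient of $D$. Moreover:
\begin{enumerate}
\item $D$ is a rotation group of order $1,2,3,4$ or $6$, or a dihedral group generated by such a group and a reflection.
\item If the linear part of $x\in X$ is a rotation of order $m>1$, then $x$ has order $m$, and its action on $X_0$ by conjugation is annihilated by the cyclotomic polynomial $\Phi_m$. If $m=3$, then $x$ has exactly three fixed points in $T$.
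\item If $M$ is orientable and $G$ preserves orientation, then $D$ consists of rotations. If the cross-section of $C$ is a Klein bottle, then $D\subseteq\{\pm I\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is clear, and (1) is the crystallographic restriction. In (2), a lift of $x$ to the plane is a rotation of order $m$. Its linear part $R$ gives the action on translations and satisfies $\Phi_m(R)=0$. The number of fixed points in $T$ is $|\det(I-R)|$, which is 3 when $m=3$. The first part of (3) is clear. The second holds because an isometry of a flat Klein bottle preserves the direction of the glide axes up to sign.
\end{proof}

Lemma \ref{L:1} concerns a single cusp. It will not exclude $\PSL(3,2)$, nor $\AGammaL(1,8)$ for orientable manifolds. For these we follow fixed points through the manifold.

\begin{lemma}\label{L:2}
Suppose that a subgroup $Y$ of $G$ has finitely many fixed points in $\partial\overline M$. Then these points are the endpoints of disjoint arcs fixed by $Y$, and so their number is even. If $M$ is oriented and $y\in Y$ rotates $\partial\overline M$ through the angle $\theta$ at one end of such an arc, then it rotates $\partial\overline M$ through $-\theta$ at the other end, with respect to the boundary orientation.
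\end{lemma}
\begin{proof}
Each component of the fixed set of $Y$ in $\overline M$ is a compact totally geodesic submanifold orthogonal to $\partial\overline M$. A component with finite nonempty boundary is an arc. The rotation angle about an oriented fixed arc is constant, and the arc points inward at one end and outward at the other.
\end{proof}

By Burnside's theorem, a 2-transitive group is either {\it affine}, meaning that it has a regular elementary abelian normal subgroup, or almost simple. We take the two cases in turn.

\section{On Cusp Groups of Affine Type}\label{S:3}

In this section $P$ is 2-transitive and affine. Thus $P=V\rtimes H$, where $V$ is a vector space of order $q$ over a prime field $\F_p$, and $H$ is a linear group that is transitive on $V-\{0\}$. The next lemma can be read off from Huppert's classification \cite{H}, but the standard direct argument is short.

\begin{lemma}\label{L:3}
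We may identify $V$ with $\F_q$ so that $H$ consists of semilinear maps and $A$ consists of scalar multiplications.
\end{lemma}
\begin{proof}
Let $B$ be an abelian normal subgroup of $H$. By Clifford's theorem, $V$ is the direct sum of its $B$-homogeneous components, and $H$ permutes them. By transitivity their union is $V$, so there is only one. Hence $B$ spans a field $K$ in $\mathrm{End}(V)$, and $B$ is cyclic.

In particular $A$ is cyclic, and so $H$ is supersolvable by Lemma \ref{L:1}. Now take $B$ to be a maximal abelian normal subgroup containing $A$. In a supersolvable group such a subgroup is its own centralizer. Therefore $H$ acts $K$-semilinearly and $H/B$ embeds in $\mathrm{Aut}(K)$. It follows that
$$|V|-1\leq |H|\leq (|K|-1)[K:\F_p]<|K|^2-1,$$
and so $V$ has dimension one over $K$.
\end{proof}

\begin{theorem}\label{T:3}
A 2-transitive affine cusp group $P$ is in list {\rm (a)}. If $D$ consists of rotations, then $P$ is $\AGL(1,q)$, $S_4$ or $\AGammaL(1,8)$. If $P=\AGammaL(1,8)$, then $M$ is nonorientable and has torus cusps.
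\end{theorem}
\begin{proof}
Identify $V$ with $\F_q$ as in Lemma \ref{L:3}, and let $B=H\cap\F_q^*$. Then $H/B$ is the Galois group of $\F_q$ over a subfield $\F_r$. Write $q=r^e$. As $A\subseteq B$, the cyclic group $H/B$ of order $e$ is a quotient of $D$. By transitivity, $q-1$ divides $|H|=e|B|$.

If $e=1$, then $P=\AGL(1,q)$. If $e=2$, then either $B=\F_q^*$ and $P=\Delta(r)$, or $r$ is odd and $B$ is the group of squares. In the latter case transitivity forces $a$ to be a nonsquare for the maps $z\mapsto az^r$ in $H$, and so $P=\Delta_0(r)$. If $D$ contains a reflection, then $D$ is generated by involutions, and so $e\leq 2$.

It remains to consider $e>1$ with $D$ a rotation group of order $m$. Here $e$ divides $m$. Choose $x\in X$ whose linear part generates $D$. Its image $\bar x\in H$ generates $H/B$. Since $e\in\{2,3,4,6\}$, we may assume, after inverting $x$ if necessary, that $\bar x(z)=az^r$.

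Suppose that $e<m$. If $(m,e)$ is $(4,2)$ or $(6,3)$, then $x^e$ has linear part $-I$, so $\bar x^e$ inverts $A$. It also lies in $B$, so it centralizes $A$. As $A$ is cyclic, $|A|\leq 2$. Then $A$ is central with cyclic quotient, and $H$ is abelian. An abelian transitive linear group that contains $\bar x$ has $B\subseteq\F_r^*$, so $r^e-1\leq |H|\leq e(r-1)$, which is false. If $(m,e)=(6,2)$, then $\bar x^2$ centralizes $A$, so $|A|$ divides $\Phi_3(1)=3$ by Lemma \ref{L:1}(2). Hence $r^2-1$ divides 18. This gives $r=2$ and $P=S_4$.

Suppose that $e=m$. Conjugation by $\bar x$ raises the elements of $A$ to the power $r$, so $|A|$ divides $\Phi_m(r)$ by Lemma \ref{L:1}(2). Consequently
$$r^m-1\ \hbox{ divides }\ |H|,\qquad |H|\ \hbox{ divides }\ m\,\Phi_m(r).$$
For $m=4$ this requires that $r^2-1$ divide 4, and for $m=6$ that $(r+1)(r^3-1)$ divide 6. Both are impossible. For $m=2$ or $3$ it requires that $r-1$ divide $m$, so $r=2$ or $r=m+1$. If $r=m+1$, then $|H|=q-1$, and so $H$ is regular on $\F_q^*$. But $\bar x^m=1$ says that $a$ has norm 1 over $\F_r$, and then $\bar x$ fixes a nonzero vector by Hilbert's Theorem 90. This is a contradiction. Therefore $r=2$ and $B=\F_q^*$, so that $P$ is $S_4$ or $\AGammaL(1,8)$.

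Finally, let $P=\AGammaL(1,8)$. Then $e=3$, so $D$ is a rotation group of order divisible by 3, and the cusps are tori by Lemma \ref{L:1}(3). Assume that $M$ is oriented. Then $X$ preserves orientation, so the orientation character of $G$ factors through $P$. The abelianization of $P$ has order 3. Hence $G$ preserves orientation, and there is a character $\chi:G\to P\to\C^*$ of order 3.

If $g\in G$ stabilizes a cusp $C'$, let $\rho(g,C')\in\C^*$ be its linear part on the cross-section of $C'$, with the boundary orientation. The restriction of $\chi$ to $X$ is nontrivial and factors through $D$. After inverting $\chi$ if necessary, we therefore have $\chi(g)=\rho(g,C)^2$ for $g\in X$. Since $G$ is transitive on the cusps and preserves orientation, conjugation gives
$$\chi(g)=\rho(g,C')^2\quad\hbox{whenever } gC'=C'.$$
Choose $y\in X$ with $\rho(y,C)$ of order 3. It has a fixed point in $T$. By Lemma \ref{L:2}, there is a cusp $C'$ with $\rho(y,C')=\rho(y,C)^{-1}$. Then $\chi(y)$ has order 3 and equals its own inverse, a contradiction. Thus $M$ is nonorientable.
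\end{proof}

\section{On Cusp Groups that are Almost Simple}\label{S:4}

\begin{lemma}\label{L:4}
The group $\PSL(3,2)$ of degree $7$ is not a cusp group.
\end{lemma}
\begin{proof}
Suppose that $P$ is this group. Then $H\cong S_4$, and $A$ lies in its normal subgroup of order 4. Hence $D$ maps onto $S_3$. By Lemma \ref{L:1}, the group $D$ is dihedral of order 6 or 12, and $T$ is the cross-section of $C$. The lifts of $X$ to the plane form a crystallographic group of type $p3m1$, $p31m$ or $p6m$. Each of these contains a rotation of order 3 whose center lies on a line of reflection. Therefore $X$ has a subgroup $Y=\langle x,y\rangle\cong S_3$, with $x$ a rotation of order 3 and $y$ a reflection.

The kernel of $D\to S_3$ has order at most 2, so the image of $x$ in $P$ has order 3. An element of order 3 of $\PSL(3,2)$ fixes only one of the seven points. Hence the fixed points of $x$ in $\partial\overline M$ are its three fixed points in $T$. The involution $y$ permutes these, so it fixes one or three of them. Thus $Y$ has an odd number of fixed points in $\partial\overline M$, contrary to Lemma \ref{L:2}.
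\end{proof}

\begin{theorem}\label{T:4}
A 2-transitive almost simple cusp group $P$ is in list {\rm (b)}. If $D$ consists of rotations, then $P$ is neither $S_5$ of degree $5$ nor $\PSigmaL(2,9)$. If $|D|\leq 2$, then $P=\PSL(2,5)$ of degree $6$.
\end{theorem}
\begin{proof}
By Lemma \ref{L:1}, the group $H$ is solvable of derived length at most 3. By the classification of 2-transitive groups (Table 7.4 of \cite{C}, or \S7.7 of \cite{DM}), an almost simple 2-transitive group with solvable point stabilizers is one of the following:
\begin{enumerate}
\item[(i)] $\PSL(3,2)$ of degree 7, $\PSL(3,3)$ of degree 13, or $\PGammaL(2,8)$ of degree 28;
\item[(ii)] a group whose socle, in its natural action, is $\PSL(2,q)$ with $q\geq4$, $\mathrm{PSU}(3,q)$ with $q\geq3$, $\mathrm{Sz}(q)$ with $q\geq 8$, or $\mathrm{Ree}(q)$ with $q\geq 27$.
\end{enumerate}

Lemma \ref{L:4} excludes $\PSL(3,2)$. A point stabilizer of $\PSL(3,3)$ maps onto $\mathrm{GL}(2,3)$, which has derived length 4, so this group is excluded too. In $\PGammaL(2,8)$, a Sylow 3-subgroup of a point stabilizer is the nonabelian group of order 27 and exponent 9. Its elements of order 3 generate a subgroup of order 9. By Lemma \ref{L:1}(2), however, a Sylow 3-subgroup of $X$ either lies in $X_0$ or is generated by rotations of order 3. So a Sylow 3-subgroup of $H$ is abelian or generated by elements of order 3. This disposes of (i).

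In case (ii), let $p$ be the characteristic and let $H_0$ be the intersection of $H$ with the socle. The group $H_0$ has a normal Sylow $p$-subgroup $Q$, which is regular on the cusps other than $C$. In the four respective families, $H_0/Q$ is cyclic of order
$$\frac{q-1}{\gcd(2,q-1)},\qquad \frac{q^2-1}{\gcd(3,q+1)},\qquad q-1,\qquad q-1.$$
Both $Q$ and the $p'$-part of $A$ are normal in $H$, so they commute. The centralizer of a regular $p$-group in the symmetric group is a $p$-group. Hence $A$ is a $p$-group and $A\cap H_0\subseteq Q$. Thus $H_0/Q$ is a quotient of a subgroup of $D$, and its order is $1,2,3,4$ or 6. This leaves only the socles $\PSL(2,q)$ with $q=4,5,7,9,13$.

Now $P\subseteq\PGammaL(2,q)$. We have $A\subseteq Q$, because $Q$ is a Sylow subgroup of $H$ for the four odd values of $q$, while $H$ is $A_4$ or $S_4$ for $q=4$. So $H/Q$ is a quotient of $D$, and is therefore cyclic of order at most 6 or dihedral of order at most 12. For $\PGL(2,13)$, $\PGL(2,9)$, $M_{10}$ and $\PGammaL(2,9)$, the group $H/Q$ is respectively cyclic of order 12, cyclic of order 8, quaternion, and of order 16. The remaining groups form list (b).

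For $\PGammaL(2,4)$ and $\PSigmaL(2,9)$, the group $H/Q$ is dihedral of order 6 and 8, so $D$ is not a rotation group. The only group in (b) with $|H/Q|\leq 2$ is $\PSL(2,5)$.
\end{proof}

\section{On Manifolds with a Prescribed Action on Their Cusps}\label{S:5}

In this section we prove Theorem \ref{T:2}. Call a compact 3-manifold a {\it core} if it is diffeomorphic to the compact core of a cusped hyperbolic manifold. Call a compact, connected, orientable 3-manifold {\it simple} if, after its boundary tori are deleted, it has a complete finite-volume hyperbolic metric with totally geodesic boundary. We use four known results.

\smallskip
\noindent{\bf (R)} {\it If $W$ is the core of $M$, then $\Isom(M)\to\Out(\pi_1W)$ is an isomorphism. Every smooth action of a finite group on $W$ is smoothly conjugate to an isometric action. In particular, a finite group acting effectively on $W$ injects into $\Out(\pi_1W)$.} This is Mostow--Prasad rigidity together with Theorem 5.5 of \cite{DL}.

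\smallskip
\noindent{\bf (H)} {\it Let $W$ be a compact, connected, aspherical 3-manifold whose boundary is a nonempty union of $\pi_1$-injective tori and Klein bottles. If $\pi_1W$ is not virtually abelian, and each subgroup $\Z^2$ is conjugate into the group of a boundary component, then $W$ is a core.} This is Thurston's hyperbolization theorem \cite{T82}, with irreducibility supplied by the Poincar\'e conjecture. The nonorientable case follows by applying (R) to the orientation double cover.

\smallskip
\noindent{\bf (F)} {\it Let $T_1,\dots,T_k$ be some of the boundary tori of the core of $M$. For each small $\epsilon>0$, there is a finite set of slopes on each $T_i$ with the following property. Any Dehn filling of $T_1,\dots,T_k$ that avoids these slopes has hyperbolic interior of volume less than that of $M$, and the link of center circles of the solid tori is isotopic to the union of the closed geodesics of length less than $\epsilon$.} This is Thurston's Dehn filling theorem \cite{T79}. For nonorientable $M$, one fills the orientation double cover symmetrically. The deformed structure is determined by the slopes, so it is invariant under the covering involution.

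\smallskip
\noindent{\bf (M)} {\it In a compact, connected, orientable 3-manifold with no boundary spheres, every loop is freely homotopic to a knot with simple exterior.} This is the main theorem of Myers \cite{My}, combined with hyperbolization.

\smallskip
The first lemma will be used to remove unwanted isometries.

\begin{lemma}\label{L:5}
Let $M=H^3/\Gamma$ be a hyperbolic manifold, and let $\Lambda$ be a nonelementary subgroup of $\Gamma$ that contains $\Z^2$. Then some element of $\Lambda$ represents a closed geodesic that is preserved by no nontrivial isometry of $M$.
\end{lemma}
\begin{proof}
Work in the upper half-space, arranged so that $\Lambda$ contains the translations by a lattice $\Lambda_0\subset\C$. The normalizer $\Gamma'$ of $\Gamma$ is discrete, and $\Gamma'/\Gamma=\Isom(M)$. The stabilizer $\Gamma'_\infty$ is a plane crystallographic group and preserves the Euclidean height $h$. There is a precisely invariant horoball at $\infty$, and hence a constant $R$ such that
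\begin{equation}\label{E:1}
h(x)\,h(\psi x)\leq R^2\qquad\hbox{for all } x\in H^3,\ \psi\in\Gamma'-\Gamma'_\infty.
\end{equation}

Let $Z$ be the set of points of $\C$ with nontrivial stabilizer in $\Gamma'_\infty$. Then $Z'=Z+\frac12\Lambda_0$ is a locally finite union of points and lines. We claim that $\Lambda$ has a limit point in $\C-Z'$. Otherwise some nonempty relatively open subset of the limit set lies in a line. Applying powers of a loxodromic element with a fixed point in that subset, we see that the whole limit set lies in a circle. This is impossible, since the limit set contains a coset of $\Lambda_0$.

Choose an open disk that meets the limit set and misses $Z'$. It contains both fixed points of some loxodromic element of $\Lambda$. A high even power $g$ of this element has the form
$$g(z)=v-\frac{c}{z-u},$$
where $u=g^{-1}(\infty)$ and $v=g(\infty)$ lie in the disk. For $t\in\Lambda_0$, put $\gamma_t(z)=g(z)+t$. The fixed points of $\gamma_t$ are the roots of $(z-u)(z-v-t)=-c$. Their midpoint is $(u+v)/2+t/2$, which is not in $Z$. As $|t|\to\infty$, their distances from $u$ and $v+t$, respectively, tend to zero.

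The isometric spheres of $\gamma_t$ and $\gamma_t^{-1}$ have centers $u$ and $v+t$ and radius $\delta=|c|^{1/2}$. For large $|t|$, therefore, $\gamma_t$ is loxodromic, and the part $J$ of its axis outside these spheres is a fundamental segment on which $h\geq\delta/2$. We may also assume that the highest point $x$ of the axis has $h(x)>2R^2/\delta$.

Suppose that $\psi\in\Gamma'$ preserves the axis. After multiplying $\psi$ by a power of $\gamma_t$, we have $\psi x\in J$. By \eqref{E:1}, $\psi\in\Gamma'_\infty$. So $\psi$ preserves height, and hence fixes $x$ and the point of $\C$ below $x$. That point is not in $Z$, so $\psi=1$. Thus the stabilizer of the axis in $\Gamma'$ is $\langle\gamma_t\rangle\subset\Gamma$, as required.
\end{proof}

\begin{lemma}\label{L:6}
If $\Pi_0$ is malnormal in $\Pi_2$, then every subgroup $\Z^2$ of $\Pi_1*_{\Pi_0}\Pi_2$ is conjugate into $\Pi_1$ or $\Pi_2$.
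\end{lemma}
\begin{proof}
This is standard. A subgroup $\Z^2$ that fixes no vertex of the Bass--Serre tree acts by translations on a line, and a nontrivial element fixes the line pointwise. This element fixes two edges at a vertex of type $\Pi_2$, contrary to malnormality.
\end{proof}

In the next lemma we replace triangles by surfaces of positive genus, in the spirit of Gromov's hyperbolization of polyhedra \cite{Gr}.

\begin{lemma}\label{L:7}
Let a finite group $G$ act smoothly and effectively on a compact connected 3-manifold $N$ whose boundary $L$ is a flat $G$-surface. There is a compact connected $G$-manifold $U$ with the following properties.
\begin{enumerate}
\item The boundary of $U$ consists of $L$ and closed orientable surfaces $F_\sigma$ of genus $3$ or $4$, which $G$ permutes freely.
\item $U$ is orientable if and only if $N$ is, and then the same elements of $G$ preserve their orientations.
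\item Glue to each $F_\sigma$ a simple manifold $E_\sigma$ whose boundary consists of $F_\sigma$ and tori. Then the resulting manifold $W$ is a core, and each $\pi_1E_\sigma$ injects into $\pi_1W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a $G$-invariant smooth triangulation of $N$ \cite{I}. After barycentric subdivision, $L$ is a full subcomplex, and the stabilizer of each simplex fixes it pointwise. In particular, $G$ permutes the tetrahedra freely. The associated invariant handle decomposition consists of a collar of $L$ and an $i$-handle for each $i$-simplex not in $L$. Let $U_0$ be the union of the collar and the 0- and 1-handles. It is a regular neighborhood of the union $K$ of $L$ and the 1-skeleton. Hence $U_0$ is connected and aspherical, and $\pi_1U_0$ is the free product of a free group and the groups of the components of $L$.

A 2-handle $D^2\times[-1,1]$ is attached to $U_0$ along $\partial D^2\times[-1,1]$. Its stabilizer is trivial or is generated by $(z,s)\mapsto(z,-s)$. Let $\Sigma$ be a torus with one hole. Form $U$ by discarding the 3-handles and replacing each 2-handle by $\Sigma\times[-1,1]$, attached along the same annulus. We do this for one handle in each orbit, let its stabilizer act by the same formula, and transport the result by $G$. Then $G$ acts on $U$.

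A tetrahedron $\sigma$ meets $L$ in a single simplex or not at all. So three or four of its triangles are not in $L$, and its 3-handle meets $U_0$ in a sphere $R_\sigma$ with three or four holes. Capping each hole with a copy of $\Sigma$ gives a boundary component $F_\sigma$ of $U$. This proves (1). The manifold $U_0$ contains the 1-skeleton, so it is orientable exactly when $N$ is. An orientation of $U_0$ extends to $U$, because each $\Sigma\times[-1,1]$ is orientable and is attached along a connected surface. This proves (2).

We claim that $\pi_1R_\sigma\to\pi_1U_0$ is injective. Up to homotopy equivalence, the inclusion is that of $K\cap\sigma$ in $K$. Collapse each component of $L$ to a point. Then $K$ becomes a graph, and $K\cap\sigma$ maps onto a subgraph by a homotopy equivalence, since $\sigma\cap L$ is a simplex or is empty. Subgraphs are $\pi_1$-injective, so the claim follows.

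In particular, the attaching annuli are $\pi_1$-injective in $U_0$. So $\pi_1U$ is obtained from $\pi_1U_0$ by successive amalgamations with copies of $\pi_1\Sigma$ along $\pi_1\partial\Sigma$. The group $\pi_1F_\sigma$ is obtained from $\pi_1R_\sigma$ by three or four of these same amalgamations. By the normal form theorem, $\Pi_1'*_{\Pi_0}\Pi_2$ injects into $\Pi_1*_{\Pi_0}\Pi_2$ whenever $\Pi_0\subseteq\Pi_1'\subseteq\Pi_1$. Hence $\pi_1F_\sigma$ injects into $\pi_1U$.

Thus $W$ is built from $U_0$ by attaching aspherical pieces along connected, aspherical, $\pi_1$-injective surfaces. So $W$ is aspherical, and the pieces and the boundary components of $W$ are $\pi_1$-injective. In particular, $\pi_1W$ is not virtually abelian.

The subgroup $\pi_1\partial\Sigma$ is maximal cyclic in the free group $\pi_1\Sigma$, and so is malnormal. The subgroup $\pi_1F_\sigma$ is malnormal in $\pi_1E_\sigma$, since its nontrivial elements are loxodromic and an axis cannot lie in two boundary planes of the universal cover. By repeated use of Lemma \ref{L:6}, a subgroup $\Z^2$ of $\pi_1W$ is conjugate into $\pi_1U_0$ or some $\pi_1E_\sigma$. In the first case it is conjugate into the group of a component of $L$, by the Kurosh theorem. In the second it is conjugate into the group of a boundary torus of $E_\sigma$. Now (H) gives (3).
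\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
The cross-sections of $M$ bound its compact core, so the condition is necessary. Conversely, let $L=\partial N$.

\smallskip
{\it Step 1. Preparing $N$.} Discard the closed components of $N$. No nontrivial element of $G$ fixes a component of $L$ pointwise, so the points with trivial stabilizer are dense in $N$. Given interior points $x,y$ in distinct free orbits, we can delete small balls about $gx$ and $gy$ and join their boundaries by a tube $S^2\times[0,1]$, equivariantly for all $g\in G$. Finitely many such operations make $N$ connected. If $N$ is $G$-oriented and one tube respects the orientation, then so do its translates, and $N$ stays $G$-oriented. To obtain nonorientable examples, we add if necessary one more orbit of tubes so as to make $N$ nonorientable. Now let $U$ be given by Lemma \ref{L:7}.

\smallskip
{\it Step 2. Drilling.} For one surface $F_\sigma$ in each $G$-orbit, use (M) to choose a simple knot exterior $E_\sigma$ in a handlebody bounded by $F_\sigma$. Transport these choices by $G$. By Lemma \ref{L:7}, gluing them to $U$ gives the core $W_1$ of a hyperbolic manifold $M_1$. The group $G$ acts on $W_1$ and freely permutes the boundary tori not in $L$. Call these the {\it auxiliary tori}.

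Fix one piece $E=E_\sigma$. By Lemma \ref{L:5} applied to $\pi_1E$, some loop in $E$ represents a closed geodesic $\gamma$ of $M_1$ that is preserved by no nontrivial isometry. By (M), this loop is homotopic in $E$ to a knot $\kappa$ with simple exterior in $E$. The translates of $\kappa$ lie in distinct pieces. Delete an invariant open tubular neighborhood of them from $W_1$. The result $W_2$ is again a core by Lemma \ref{L:7}. Let $T_\kappa$ be its boundary torus around $\kappa$.

\smallskip
{\it Step 3. Filling.} By (R), the diffeomorphisms of $W_2$ that preserve $T_\kappa$ induce a finite group of automorphisms of $H_1(T_\kappa)$. An automorphism other than $\pm I$ preserves at most two slopes. Hence there are distinct slopes $s_1,s_2,\ldots$ on $T_\kappa$ such that
\begin{equation}\label{E:2}
\hbox{a diffeomorphism of $W_2$ preserving $T_\kappa$ and $s_j$ acts on $H_1(T_\kappa)$ by $\pm I$.}
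\end{equation}
Fill the auxiliary tori along a fixed $G$-invariant family of sufficiently long slopes, and then fill each $gT_\kappa$ along $gs_j$. As the filled tori are permuted freely, we obtain a $G$-manifold $N_j$ with boundary $L$. It is obtained from $U$ by attaching orientable manifolds along the connected surfaces $F_\sigma$, so it has the orientation properties of $N$.

Apply (F) to $W_2$, and also to the core obtained by filling only the auxiliary tori. For large $j$, we find that $N_j$ is the core of a hyperbolic manifold $M_j$. Moreover, we may choose the metric so that the center circles of all the solid tori are the geodesics shorter than some $\epsilon$, and those belonging to the tori $gT_\kappa$ are the geodesics shorter than some $\epsilon'$.

\smallskip
{\it Step 4. The isometry group.} Let $S=\Isom(M_j)$. It preserves both families of short geodesics. Deleting invariant tubes about them, we obtain an effective action of $S$ on $W_2$ that permutes the $|G|$ tori $gT_\kappa$ and their slopes $gs_j$.

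If $\phi\in S$ takes $gT_\kappa$ to $g'T_\kappa$, then \eqref{E:2} applies to $g'^{-1}\phi g$, where $g$ and $g'$ act on $W_2$ as in Step 2. Hence $\phi$ takes the meridian of $g\kappa$ to that of $g'\kappa$. The stabilizer in $S$ of each of these tori preserves a flat metric and has linear parts $\pm I$, so its action extends linearly over the solid torus with that meridian. Therefore the action of $S$ extends to an effective action on $W_1$ that permutes the knots $g\kappa$.

By (R), this action gives an injection $S\to\Out(\pi_1W_1)=\Isom(M_1)$. If $\phi\in S$ preserves $T_\kappa$, then it preserves $\kappa$, so its image preserves $\gamma$, and so $\phi=1$. Hence $|S|\leq|G|$. On the other hand, by (R) the effective action of $G$ on $N_j$ is conjugate to an isometric action. It is therefore conjugate to the action of the full isometry group, and its restriction to the boundary is $L$.

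\smallskip
{\it Step 5. Commensurability.} By (F), the manifolds $M_j$ have bounded volume, and the lengths of their shortest closed geodesics tend to zero. In the nonorientable case the same holds for their orientation double covers. A commensurability class contains only finitely many orientable manifolds of bounded volume. For arithmetic classes this follows from Borel's finiteness theorem \cite{B}. For a nonarithmetic class, the commensurator is a lattice by Margulis's theorem \cite{Ma}, and it has finitely many subgroups of bounded index. So the $M_j$ lie in infinitely many commensurability classes.
\end{proof}

\section{Examples}\label{S:6}

By Theorem \ref{T:2}, to realize a permutation group $P$ it suffices to find a bounding flat $G$-surface on whose components $G$ induces $P$. We shall use the following construction. Suppose that a point stabilizer $H$ of the transitive group $P$ acts effectively on a solid torus or solid Klein bottle $N_0$. Then $P$ permutes the boundary components of $P\times_HN_0$ in the given way. If $N_0$ is orientable and the orientation character of $H$ extends to $P$, then $P\times_HN_0$ can be $P$-oriented.

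\vspace{.15in}
\noindent{\bf Example 1.} Let $P$ be $\AGL(1,q)$, $S_4$ or $\PSL(2,5)$. Then $H$ is cyclic or dihedral, and so embeds in $\mathrm O(2)$. The maps
$$(u,w)\mapsto(\zeta u,w)\quad (|\zeta|=1),\qquad (u,w)\mapsto(\bar u,\bar w)$$
generate an effective orientation-preserving action of $\mathrm O(2)$ on $S^1\times D^2\subset\C^2$. This action commutes with the free involution $(u,w)\mapsto(-u,\bar w)$, and descends to an effective action on the quotient solid Klein bottle. Thus $P$ is realized by an orientation-preserving action with torus boundary, and also by an action with Klein bottle boundary.

\vspace{.15in}
\noindent{\bf Example 2.} Let $P=\Delta(r)$, so that $H=\F_{r^2}^*\rtimes\langle f\rangle$ with $f(z)=z^r$. Identify $\F_{r^2}^*$ with the group of complex $(r^2-1)$th roots of unity, and define on $S^1\times D^2$
$$\zeta\cdot(u,w)=(\zeta^{r+1}u,\ \zeta w),\qquad f\cdot(u,w)=(u,\ u\bar w).$$
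Then $f^2$ acts trivially. The element $f\zeta f$ sends $(u,w)$ to $(\zeta^{r+1}u,\zeta^rw)$, as does $\zeta^r$. So this is an effective action of $H$. Its orientation character extends to $P$ through the projection $P\to H$. Hence $\Delta(r)$ is realized on a $P$-oriented manifold, and so is its subgroup $\Delta_0(r)$.

\vspace{.15in}
\noindent{\bf Example 3.} Here we use the classical congruence manifolds. Let $\omega=e^{2\pi i/3}$. Take $\mathcal O=\Z[i]$ for $q=5,9$ and $\mathcal O=\Z[\omega]$ for $q=7,13$, and let $\mathfrak p$ be a prime ideal of norm $q$. Let $\Gamma$ and $P$ be the kernel and the image of the reduction $\PGL(2,\mathcal O)\to\PGL(2,q)$.

For a nontrivial element of finite order of $\PGL(2,\mathcal O)$, the number $\mathrm{tr}^2/\det$ lies in $\mathcal O\cap[0,4)=\{0,1,2,3\}$. For a matrix that is scalar modulo $\mathfrak p$, it is congruent to 4 modulo $\mathfrak p^2$. Since $\mathfrak p^2$ divides none of $1,2,3,4$, the group $\Gamma$ is torsion-free. So $P$ acts effectively and preserves orientation on the hyperbolic manifold $H^3/\Gamma$.

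Elementary matrices show that $P\supseteq\PSL(2,q)$. The units of $\mathcal O$ reduce onto $\F_q^*$ for $q=5,7$, and onto the squares for $q=9,13$. Hence $P$ is $\PGL(2,5)$, $\PGL(2,7)$, $\PSL(2,9)$ or $\PSL(2,13)$. As $\mathcal O$ is a principal ideal domain, $\PGL(2,\mathcal O)$ has one cusp. Its stabilizer consists of the maps $z\mapsto az+b$ with $a\in\mathcal O^*$ and $b\in\mathcal O$, and in each case it reduces onto the whole stabilizer of $\infty$ in $P$. Therefore $P$ permutes the cusps of $H^3/\Gamma$ as it permutes the projective line over $\F_q$. For $q=9$, complex conjugation normalizes $\Gamma$ and induces $z\mapsto z^3$ on this line. Adjoining it realizes $\PSigmaL(2,9)$.

For $q=9$ and 13, these are explicit 2-transitive manifolds with 10 and 14 cusps. For $q=5$ and 7, they are the congruence link complements in Examples 4 and 5 of \cite{RT}, and restricting the actions realizes $\PSL(2,5)$ and $\PSL(2,7)$.

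\vspace{.15in}
\noindent{\bf Example 4.} The complement of the minimally twisted 5-link chain has cusp group $S_5$; this is due to Thurston, see Example 1 of \cite{RT}. Its orientation-preserving isometries induce a subgroup of index at most 2. Those that induce even permutations therefore realize $A_5=\PSL(2,4)$.

\vspace{.15in}
\noindent{\bf Example 5.} Let $P=\AGammaL(1,8)$, so that $H$ is the nonabelian group of order 21. Let $\mathfrak p$ be an ideal of norm 7 in $\Z[\omega]$. Then $H$ acts effectively on the torus $T=\C/\mathfrak p$ as the group of maps $w\mapsto\omega^jw+b$ with $b\in\Z[\omega]$. We show that $L=P\times_HT$ bounds.

The quotient $L/P$ is a sphere with three cone points of order 3. So $L$ has three nonfree orbits, and each contains a point whose stabilizer is generated by the Frobenius map $f(z)=z^2$. The involution $t(z)=z+1$ commutes with $f$. For each of the three orbits, attach to $L\times[0,1]$ the family of 1-handles
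$$P\times_{\langle f,t\rangle}\bigl(D^2\times[-1,1]\bigr).$$
Here $t$ acts by $-I$, and $f$ rotates $D^2$ as it rotates $L$ at the chosen point. The ends of these handles form $P\times_{\langle f\rangle}D^2$, which we identify with a neighborhood of the orbit in $L\times\{1\}$.

The group $\langle f,t\rangle$ acts freely on $\partial D^2\times[-1,1]$, with quotient a M\"obius band. So the resulting manifold is bounded by $L$ and a free $P$-surface whose quotient has Euler characteristic $-1$. Take its disjoint union with $P\times_{\langle t\rangle}D^3$, where again $t$ acts by $-I$. This adds a projective plane to the quotient surface. We now have a compact $P$-manifold with boundary $L\sqcup F$, where $P$ acts freely on $F$ and $F/P$ has Euler characteristic 0.

It suffices to show that $F$ bounds a free $P$-manifold, that is, that the classifying map $F/P\to BP$ is null-bordant. By \S17 of \cite{CF}, this holds if its Stiefel--Whitney numbers, including those involving classes from $H^*(P;\F_2)$, all vanish. The numbers $w_1^2$ and $w_2$ vanish because the Euler characteristic is even.

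The others vanish because $H^i(P;\F_2)=0$ for $i=1,2$. Indeed, the translation group $V$ is a Sylow 2-subgroup of $P$, so $H^i(P;\F_2)$ embeds in the $\F_8^*$-invariants of $H^i(V;\F_2)=\mathrm{Sym}^i(V^*)$. A generator of $\F_8^*$ has eigenvalues $\xi,\xi^2,\xi^4$ on $V^*$, with $\xi$ of order 7, and hence eigenvalues $\xi,\xi^2,\dots,\xi^6$ on $\mathrm{Sym}^2(V^*)$. None of these is 1. Thus $L$ bounds.

\begin{proof}[Proof of Theorem \ref{T:1}]
Theorems \ref{T:3} and \ref{T:4} show that every 2-transitive cusp group is in list (a) or (b). With Lemma \ref{L:1}(3), they also give the restrictions in (2), (3) and (4).

Conversely, Examples 1--5 provide a bounding union of tori for every listed group. Examples 1--4 provide a $G$-oriented manifold for every group in (2). Examples 1, 3 and 4 provide an orientation-preserving action for every group in (3). Example 1 provides a bounding union of Klein bottles for every group in (4). In each case, Theorem \ref{T:2} gives infinitely many pairwise incommensurable manifolds of the required kind with exactly that cusp group.
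\end{proof}

\section{Final Remarks}

Theorem \ref{T:2} characterizes all cusp groups, transitive or not: they are the groups induced on the components of bounding flat $G$-surfaces. For instance, every subgroup of a cusp group is a cusp group. This criterion is topological, and we have turned it into a list only for $k\geq 2$. For the oriented equivariant bordism groups of surfaces, see \cite{ASSU}.

The finiteness proved in \cite{RT} persists in every dimension $d\geq 3$. Let $j$ be the largest order of a finite subgroup of $\mathrm{GL}(d-1,\Z)$, and consider a 3-transitive finite-volume hyperbolic $d$-manifold with $n$ cusps. A point stabilizer $H$ of its cusp group is a quotient of a crystallographic group of dimension $d-1$, so it has an abelian normal subgroup of index at most $j$. As $H$ is 2-transitive of degree $n-1$, this subgroup is trivial or regular. Hence $(n-1)(n-2)\leq|H|\leq(n-1)j$, and so $n\leq j+2$.

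\vspace{.15in}
\noindent{\bf Problem:} Determine the multiply transitive cusp groups of finite-volume hyperbolic 4-manifolds.

\vspace{.15in}
\noindent{\bf Question:} Which groups in Theorem \ref{T:1} are cusp groups of hyperbolic link complements in $S^3$? In particular, can such a complement be 2-transitive with 10 or 14 cusps?

\end{document}
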